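\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\renewcommand{\H}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\Max}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SBV}{SBV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
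\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Sobolev approximation and regularity for manifold-constrained free discontinuity problems\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipasquale and Stroffolini proved that, in the plane and for variable exponents below $2$, an $\SBV^{p(\cdot)}$ map into a compact manifold $\M$ can be turned into an $\M$-valued Sobolev map of controlled energy by changing it on balls whose total perimeter is bounded by the size of the jump set. We show that, in dimension $n\ge2$ and for log-H\"older exponents with $1<p^-\le p^+<\infty$, such an approximation with a linear gradient bound exists if and only if $\pi_j(\M)=0$ for $1\le j\le\min\{p^+,n\}-1$. For constant exponents we also characterise when it exists with a nonlinear bound, or with no bound. We then extend their regularity theorem for minimisers to every dimension, every compact target and the whole range of exponents, and we prove that there are no singular points outside the closure of the jump set.
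\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, let $p:\Omega\to(1,+\infty)$ be a variable exponent, and let $\M\subset\R^k$ be a compact, connected, smooth submanifold without boundary and of positive dimension. We write $\SBV^{p(\cdot)}(\Omega,\M)$ for the set of $\M$-valued special functions of bounded variation $u$ such that $\nabla u\in L^{p(\cdot)}$ and the jump set $J_u$ has finite $\H^{n-1}$-measure. We study two questions that were treated by Dipasquale and Stroffolini \cite{DS} for $n=2$ and $\sup p<2$.

The first is whether such a map can be made Sobolev, without leaving $\M$, by changing it on a set whose size is governed by $J_u$. Given a ball $B$, a map $u\in\SBV^{p(\cdot)}(B,\M)$ and $K>0$, we call $w\in W^{1,p(\cdot)}(B,\M)$ a \emph{$K$-approximation} of $u$ if $w=u$ a.e.\ outside a countable union of closed balls whose radii satisfy
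\[
 \sum_i r_i^{n-1}\le K\,\H^{n-1}(J_u).
\]
The second question is the regularity of minimisers of
\begin{equation}\label{eq:F}
 F(u,A):=\int_A|\nabla u|^{p(x)}\,dx+\int_{J_u\cap A}\phi(x,u^+,u^-,\nu_u)\,d\H^{n-1}.
\end{equation}
Here $\phi$ is any Borel function with $\phi(x,a,b,\nu)=\phi(x,b,a,-\nu)$ and $\Lambda^{-1}\le\phi\le\Lambda$ for some $\Lambda\ge1$. A map $u\in\SBV^{p(\cdot)}(\Omega,\M)$ is a \emph{local minimiser} if $F(u,\Omega)\le F(v,\Omega)$ for all $v\in\SBV^{p(\cdot)}(\Omega,\M)$ with $\{v\ne u\}\Subset\Omega$. It is a \emph{quasi-minimiser}, with constant $\kappa\ge0$, if for $v$ in the same space
\begin{equation}\label{eq:quasi}
 F(u,B_r(x))\le F(v,B_r(x))+\kappa r^n\qquad\text{whenever }\{v\ne u\}\Subset B_r(x)\subset\Omega .
\end{equation}
The second notion covers minimisers of $F$ plus a fidelity term with bounded integrand.

\paragraph{Main results}
Let $p^-:=\inf p$, $p^+:=\sup p$, and let $\omega$ be the modulus of continuity of $p$. We use the conditions
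\begin{gather}
 \tag{${\rm p}_1$} C_p:=\sup_{0<r\le1/2}\omega(r)\log(1/r)<+\infty,\\
 \tag{${\rm p}_1'$} \lim_{r\to0}\omega(r)\log(1/r)=0,\\
 \tag{${\rm p}_2$} 1<p^-\le p^+<+\infty .
\end{gather}
The first two are the log-H\"older and strong log-H\"older conditions of \cite{DS}. Our first result identifies all dimensions, exponents and targets for which the Sobolev approximation holds.

\begin{mainthm}\label{thm:A}
Let $B\subset\R^n$ be a ball and let $p$ satisfy $({\rm p}_1)$, $({\rm p}_2)$ in $B$. The following are equivalent.
\begin{enumerate}[(i)]
\item The target satisfies
\begin{equation}\tag{T}\label{eq:T}
 \pi_j(\M)=0\quad\text{for every integer $j$ with }1\le j\le\min\{p^+,n\}-1 .
\end{equation}
\item There are constants $K$, $C$ such that every $u\in\SBV^{p(\cdot)}(B,\M)$ has a $K$-approximation $w$ with
\begin{equation}\label{eq:linear}
 \norm{\nabla w}_{L^{p(\cdot)}(B)}\le C\norm{\nabla u}_{L^{p(\cdot)}(B)} .
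\end{equation}
\item The same holds for all $u$ with $\H^{n-1}(J_u)$ below some positive threshold.
\end{enumerate}
If \eqref{eq:T} holds, then $K$ and the overlap of the balls can be bounded in terms of $n$ alone.
\end{mainthm}

Condition \eqref{eq:T} is empty when $p^+<2$; for $n=2$ this is the case treated in \cite[Theorem~A]{DS}. For the sphere $\S^m$ it reads $\min\{p^+,n\}<m+1$. Corollary~\ref{cor:local} gives the localised form used in \cite{DS}, in which $u$ is unchanged near $\partial B$ and the measure of the jump set does not increase.

When \eqref{eq:T} fails, one may try to weaken \eqref{eq:linear}. For constant exponents this question also has a complete answer.

\begin{mainthm}\label{thm:B}
Let $B\subset\R^n$ be a ball and let $p\in(1,+\infty)$ be constant.
\begin{enumerate}[(i)]
\item There is $K$ such that every $u\in\SBV^p(B,\M)$ has a $K$-approximation if and only if $p<2$ or $\pi_1(\M)=0$.
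\item There are $K$ and a non-decreasing $\Phi:[0,+\infty)\to[0,+\infty)$ such that every $u\in\SBV^p(B,\M)$ has a $K$-approximation $w$ with $\norm{\nabla w}_{L^p}\le\Phi(\norm{\nabla u}_{L^p})$ if and only if either $p<n$ and \eqref{eq:T} holds, or $p\ge n$ and $\pi_1(\M)=0$.
\end{enumerate}
\end{mainthm}

For instance, maps from a ball of $\R^4$ into $\S^2$ can always be approximated. There is a linear gradient bound for $p<3$, no bound in terms of $\norm{\nabla u}_{L^p}$ for $3\le p<4$, and only a nonlinear one for $p\ge4$.

The regularity of minimisers, by contrast, requires no topological assumption.

\begin{mainthm}\label{thm:C}
Let $p$ satisfy $({\rm p}_1')$, $({\rm p}_2)$ in $\Omega$ and let $\kappa\ge0$. There are $\theta_0,r_0>0$ such that every quasi-minimiser $u\in\SBV^{p(\cdot)}(\Omega,\M)$ of $F$ with constant $\kappa$ satisfies
\begin{equation}\label{eq:ahlfors}
 \theta_0r^{n-1}\le\H^{n-1}(J_u\cap B_r(x))\le\theta_0^{-1}r^{n-1}
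\end{equation}
whenever $x\in\overline{J_u}$, $r\le r_0$ and $B_r(x)\subset\Omega$. Moreover, $\H^{n-1}(\Omega\cap\overline{J_u}\setminus J_u)=0$ and $u\in C^{0,\beta}_{\rm loc}(\Omega\setminus\overline{J_u})$ for every $\beta<1$. If $u$ is a local minimiser and $p\in C^{0,\alpha}(\Omega)$ for some $\alpha\in(0,1]$, then
\[
 u\in C^{1,\beta_0}_{\rm loc}\big(\Omega\setminus\overline{J_u},\M\big),
\]
where $\beta_0>0$ depends only on $n$, $k$, $p^-$, $p^+$, $\alpha$.
\end{mainthm}

In \cite[Theorem~B]{DS}, essential closedness is proved for $n=2$, $\M=\S^{k-1}$, $p^+<2$ and $\phi\equiv1$, and $C^{1,\beta_0}$-regularity is obtained outside a further singular set. Theorem~\ref{thm:C} removes these four restrictions and shows that the singular set is empty. We keep the continuity assumptions on $p$ made in \cite{DS}.

\paragraph{Background and motivations}
Essential closedness of the jump set is what turns a weak minimiser of a free discontinuity problem into a strong one. It was proved for scalar maps by De~Giorgi, Carriero and Leaci \cite{DGCL}, and for sphere-valued maps with constant exponent, in any dimension, by Carriero and Leaci \cite{CL}. Leone, Scilla, Solombrino and Verde treated scalar problems with variable exponent \cite{LSSV1} and with generalised Orlicz growth \cite{LSSV2}. Targets other than spheres arise, for example, in the theory of liquid crystals. For Sobolev maps into a manifold one expects only partial regularity; see \cite{HL} and, for variable exponents, \cite{DF}.

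The Sobolev approximation originates in the work of Conti, Focardi and Iurlano \cite{CFI1,CFI2} on planar fields of bounded deformation. Cagnetti, Chambolle and Scardia \cite{CCS} proved it in all dimensions, for unconstrained fields and constant exponents. The result of \cite{DS} combines the triangulation of \cite{CFI1}, which does not extend to $n\ge3$ \cite[Appendix~C]{DS}, with a singular retraction onto $\M$. Crismale, De~Luca and Scala \cite{CDS} obtained a related density theorem for planar $\S^1$-valued maps by means of liftings. To our knowledge, no constrained version was known for $n\ge3$, nor any necessary condition on the target. Homotopy groups also govern the extension of traces \cite{VS}; there the lower groups need only be finite, whereas in \eqref{eq:T} they must vanish.

\paragraph{Proofs of the main results: a sketch}
We keep $u$ on the closed set $G$ of points around which $J_u$ has small density at every scale. On each ball centred in $G$, most values of $u$ lie near a single point of the target, with an error that involves only $\nabla u$. We assign these points to the vertices of a Whitney decomposition of $\R^n\setminus G$ and fill in the faces by induction on their dimension. The gradient of the resulting map is bounded pointwise by the maximal function of $\nabla u$. The scheme is modelled on Lipschitz truncation \cite{AF1} and on Whitney-type extensions of Sobolev functions \cite{Haj,HKT}; the induction over faces goes back to Almgren \cite{Alm}, see also \cite{LS}. If $p^+\ge n$, condition \eqref{eq:T} allows us to fill in all faces inside $\M$. If $p^+<n$, we fill them in inside $\R^k$ and, as in \cite{DS}, apply the projection method of Hardt and Lin \cite{HL}.

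To show that \eqref{eq:T} is necessary, we hide a topological singularity inside a thin tube. A Sobolev approximation must undo the topology on a small part of most spheres that link the tube, and this costs too much energy. If $\M$ is simply connected, the singularities can be swept away along cones of arbitrarily small perimeter, which leads to Theorem~\ref{thm:B}.

For Theorem~\ref{thm:C} we follow the blow-up method of \cite{DGCL}, with the Sobolev approximation in place of the Poincar\'e inequality in $\SBV$, as in \cite{CFI2,DS}. Since Theorem~\ref{thm:A} may be unavailable, we use a variant valid for all targets, in which the exceptional balls are controlled by $\H^{n-1}(J_u)+\int|\nabla u|$. The extra term is negligible in the blow-up. The absence of singular points reflects the fact that a singularity such as $x/|x|$ has energy at least of order $r^{n-p}$ in $B_r$, while cutting it out costs only $r^{n-1}$.

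\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects notation and known results. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:approx}, and Theorem~\ref{thm:C} in Section~\ref{sec:reg}. The appendix contains the proofs of two elementary lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[(i)]
\item $B_r(x)$ is the open ball of centre $x$ and radius $r$, $|E|$ is the Lebesgue measure of $E$, and $\avg u_E=\fint_Eu$. The positive constants $C$, $c$ may change from line to line.
\item $Y\subset\R^k$ is a fixed closed ball containing $\M$. We denote by $T_\delta$ the nearest point projection of $\R^k$ onto $\{|y|\le\delta\}$; it is $1$-Lipschitz.
\item We fix $\delta_0>0$ such that the nearest point projection $\Pi$ onto $\M$ is smooth on $\{\dist(\cdot,\M)\le\delta_0\}$. There, the operator norm of its differential satisfies
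\begin{equation}\label{eq:Pi}
 \norm{D\Pi(y)}\le1+C\dist(y,\M).
\end{equation}
Two continuous maps into $\M$ at uniform distance at most $\delta_0$ are homotopic.
\item For $E\subset\R^n$, let $\CC(E)$ be the infimum of $\sum_ir_i^{n-1}$ over all countable families of closed balls, of radii $r_i$, that cover almost all of $E$. The set function $\CC$ is subadditive and
\begin{equation}\label{eq:volume}
 |E|\le C\,\CC(E)^{n/(n-1)} .
\end{equation}
\end{enumerate}

\subsection{Variable exponents}
The norm of $L^{p(\cdot)}(A)$ is $\norm f=\inf\{\lambda>0:\int_A|f/\lambda|^{p(x)}dx\le1\}$. Under $({\rm p}_2)$, a bound on the norm is equivalent to a bound on $\int_A|f|^{p(x)}dx$. Young's inequality gives
\begin{equation}\label{eq:young}
 t^s\le t^q+(q-s)\qquad\text{for }t\ge0,\ 1\le s\le q .
\end{equation}
For a function $f$ on a ball $B$, let $\Max f$ be the Hardy--Littlewood maximal function of $|f|\chi_B$. We use Diening's maximal theorem \cite[Theorem~4.3.8]{DHHR}: under $({\rm p}_1)$, $({\rm p}_2)$,
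\begin{equation}\label{eq:maximal}
 \norm{\Max f}_{L^{p(\cdot)}(B)}\le C\norm f_{L^{p(\cdot)}(B)},
\end{equation}
where $C$ depends only on $n$, the bounds in $({\rm p}_1)$, $({\rm p}_2)$, and an upper bound for the radius of $B$.

\subsection{Gluing in $\SBV$}
We refer to \cite{AFP} for $\SBV$ functions. Let $B_{\varrho+\ell}\subset B$, $u\in\SBV^{p(\cdot)}(B,\M)$ and $v\in W^{1,p(\cdot)}(B_{\varrho+\ell},\M)$. For a.e.\ $t\in(\varrho,\varrho+\ell)$, the map $w$ equal to $v$ in $B_t$ and to $u$ elsewhere lies in $\SBV^{p(\cdot)}(B,\M)$, and $J_w\cap\partial B_t$ coincides with $\{u\ne v\}\cap\partial B_t$ up to an $\H^{n-1}$-null set. By Fubini's theorem, $t$ can be chosen so that $\H^{n-1}(J_u\cap\partial B_t)=0$ and
\begin{equation}\label{eq:glue}
 \H^{n-1}(J_w\cap\partial B_t)\le\ell^{-1}\big|\{u\ne v\}\cap B_{\varrho+\ell}\setminus B_\varrho\big| .
\end{equation}

\subsection{Unconstrained $q$-harmonic maps}
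The following estimates are classical \cite{Uhl,AF2,Ham}. There are $c_0\ge1$ and $\beta_1\in(0,1)$, depending only on $n,k,p^-,p^+$, such that, for $q\in[p^-,p^+]$, every local minimiser $z\in W^{1,q}(B_r,\R^k)$ of $\int|\nabla z|^q$ satisfies
\begin{equation}\label{eq:uhl}
 \sup_{B_{r/2}}|\nabla z|^q\le c_0\fint_{B_r}|\nabla z|^q,\qquad
 \osc_{B_\varrho}\nabla z\le c_0\Big(\frac\varrho r\Big)^{\beta_1}\Big(\fint_{B_r}|\nabla z|^q\Big)^{1/q}\quad\text{for }\varrho\le\frac r2 .
\end{equation}

\section{Sobolev approximation of maps in $\SBV^{p(\cdot)}(B,\M)$}\label{sec:approx}

The next theorem contains the positive part of Theorem~\ref{thm:A} and the variant for arbitrary targets that is used in Section~\ref{sec:reg}.

\begin{theorem}\label{thm:approx}
Let $p$ satisfy $({\rm p}_1)$, $({\rm p}_2)$ in a ball $B$, and let $u\in\SBV^{p(\cdot)}(B,\M)$. There are $w\in W^{1,p(\cdot)}(B,\M)$ satisfying \eqref{eq:linear} and a countable family of closed balls centred in $B$, overlapping at most $\xi_n$ times, such that $w=u$ a.e.\ outside these balls and their radii satisfy
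\begin{equation}\label{eq:radii}
 \sum_ir_i^{n-1}\le K_n\Big(\H^{n-1}(J_u)+\gamma\int_B|\nabla u|\,dx\Big).
\end{equation}
Here $\xi_n$, $K_n$ depend only on $n$, and $\gamma$ only on $n$ and $\M$. If \eqref{eq:T} holds, one can take $\gamma=0$. The constant in \eqref{eq:linear} depends only on $\M$ and the quantities listed after \eqref{eq:maximal}.
\end{theorem}

\subsection{The Whitney construction}

\begin{definition}
Let $\delta\in(0,+\infty]$ and $\Gamma\ge1$. A compact set $\NN\subset\R^k$ has the \emph{$(\delta,\Gamma)$-extension property} if, for $1\le j\le n$ and every finite $L\in[0,\delta]$, each $L$-Lipschitz map $\partial[0,1]^j\to\NN$ extends to a $\Gamma L$-Lipschitz map $[0,1]^j\to\NN$.
\end{definition}

The following two lemmas are known in substance, see \cite{Alm,LS}. We prove them in Appendix~\ref{app}.

\begin{lemma}\label{lem:ext}
The ball $Y$ has the $(+\infty,1)$-extension property. The manifold $\M$ has the $(\delta,\Gamma)$-extension property for some $\delta$, $\Gamma$ depending on $n$ and $\M$. If $\pi_j(\M)=0$ for $1\le j\le n-1$, one can take $\delta=+\infty$.
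\end{lemma}

If $G\subset\R^n$ is closed and not empty, then $\R^n\setminus G$ is the locally finite union of its \emph{Whitney cubes} \cite[Chapter~VI]{Stein}. These are closed dyadic cubes $Q$ with disjoint interiors and $\diam Q\le\dist(Q,G)\le4\diam Q$, and the sides of two touching cubes have ratio at most $4$.

\begin{lemma}\label{lem:cells}
There is a partition of $\R^n\setminus G$ into \emph{cells}, which are relatively open cubes of dimensions $0,\dots,n$, with the following properties. The relative boundary of a cell is a finite union of cells of lower dimension. A Whitney cube of side $\ell$ is a finite union of cells, and its $0$-dimensional cells lie in $\frac\ell4\mathbb Z^n$.
\end{lemma}

Next we need a substitute for the median that lies in the target. The estimate is a weak form of the Poincar\'e inequality of \cite{DGCL}.

\begin{lemma}\label{lem:median}
Let $D\subset\R^n$ be bounded, open and convex, let $u\in\SBV(D,\R^k)$ take values in $\NN$, and let $\lambda>0$. There is $m\in\NN$ such that
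\[
 \Big|\Big\{y\in D:|u(y)-m|>\frac1\lambda\int_D|\nabla u|\Big\}\Big|\le C(n)\frac{(\diam D)^{n+1}}{|D|}\big(\lambda+\H^{n-1}(J_u\cap D)\big).
\]
\end{lemma}

\begin{proof}
Put $a:=\lambda^{-1}\int_D|\nabla u|$ and fix $h\in\R^n$. By slicing \cite[Section~3.11]{AFP}, for a.e.\ $x\in D\cap(D-h)$ either the segment $[x,x+h]$ meets $J_u$, or
\[
 |u(x+h)-u(x)|\le|h|\int_0^1|\nabla u(x+th)|\,dt .
\]
The first case occurs on a set of measure at most $|h|\H^{n-1}(J_u\cap D)$. By Chebyshev's inequality, the right-hand side above exceeds $a$ on a set of measure at most $|h|\lambda$; this is also true if $a=0$. Integrating over $|h|\le\diam D$, we see that $\{(x,y)\in D\times D:|u(y)-u(x)|>a\}$ has measure at most $C(\diam D)^{n+1}(\lambda+\H^{n-1}(J_u\cap D))$. By Fubini's theorem, we can take $m=u(x)$ for a suitable $x$.
\end{proof}

\begin{prop}\label{prop:whitney}
Let $\NN$ have the $(\delta,\Gamma)$-extension property, and let $u\in\SBV^q(B,\NN)$ for some $q>1$. There are $w\in W^{1,1}(B,\NN)$ and a family of balls as in Theorem~\ref{thm:approx}, with $\gamma=C/\delta$ in \eqref{eq:radii}, such that $w=u$ a.e.\ outside the balls and
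\begin{equation}\label{eq:pointwise}
 |\nabla w|\le C\,\Max(\nabla u)\qquad\text{a.e.\ in }B .
\end{equation}
The constant $C$ depends only on $n$ and $\Gamma$.
\end{prop}

\begin{proof}
By scaling, we assume $B=B_1$. Put $g:=\Max(\nabla u)\in L^q(B)$.

\step1{The exceptional balls}
Let $\mu(A):=\H^{n-1}(J_u\cap A)+\gamma\int_{A\cap B}|\nabla u|$ and
\[
 G:=\{z\in\overline B:\ \mu(B_r(z))\le\eta r^{n-1}\text{ for all }r>0\}.
\]
The constants $\eta=\eta(n)$ and $\gamma$ are chosen in Steps~2 and~3. The set $G$ is closed, because $z\mapsto\mu(B_r(z))$ is lower semicontinuous. Each point of $B\setminus G$ is the centre of a ball $B_r$ with $r^{n-1}<\mu(B_r)/\eta$. Besicovitch's theorem selects countably many of the corresponding closed balls, which cover $B\setminus G$ and overlap at most $\xi_n$ times. They satisfy \eqref{eq:radii} with $K_n=\xi_n/\eta$. If $G$ is empty, we take $w$ constant. Otherwise we set $w:=u$ on $G\cap B$ and proceed to define $w$ outside $G$.

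\step2{Reference values}
For $z\in G$ and $0<r\le48$, the convex set $D(z,r):=B\cap B_r(z)$ has measure at least $c(n)r^n$. Put
\[
 a(z,r):=\frac1{\eta r^{n-1}}\int_{D(z,r)}|\nabla u| .
\]
Then $\gamma a(z,r)\le1$, and
\begin{equation}\label{eq:a}
 a(z,r)\le Cr\,g(x)\qquad\text{if }|x-z|\le r .
\end{equation}
Lemma~\ref{lem:median}, with $\lambda=\eta r^{n-1}$, gives $m(z,r)\in\NN$ such that $|u-m(z,r)|\le a(z,r)$ in $D(z,r)$ outside a set of measure at most $C(n)\eta r^n$.

Suppose that $z'\in G$, $B_{r'}(z')\subset B_r(z)$ and $r'\ge r/12$. We fix $\eta=\eta(n)$ so small that, in this situation, the two exceptional sets together fill less than half of $D(z',r')$. Evaluating $u$ at one of the remaining points, we get
\begin{equation}\label{eq:compare}
 |m(z,r)-m(z',r')|\le a(z,r)+a(z',r')\le Ca(z,r).
\end{equation}

\step3{Filling in the cells}
Let $d(x):=\dist(x,G)$, and for each $x$ choose a nearest point $\bar x\in G$. We define $w$ on all cells contained in Whitney cubes that meet $B$. At a $0$-dimensional cell $z$ we set $w(z):=m(\bar z,d(z))$. Once $w$ is defined on the cells of dimension less than $j$, we use the extension property to extend it to each $j$-dimensional cell $\sigma$, with $\Lip(w,\overline\sigma)\le\Gamma\Lip(w,\partial\sigma)$. We now check that this is possible and estimate the result.

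Let $Q$ be a Whitney cube, let $x\in Q\cap B$, and put $A(x):=a(\bar x,6d(x))$. Note that $d(x)\le2$ and $\diam Q\le d\le5\diam Q$ on $Q$. If $z\in Q$, then $d(x)/2\le d(z)\le2d(x)$ and $|\bar z-\bar x|\le4d(x)$, so that $B_{d(z)}(\bar z)\subset B_{6d(x)}(\bar x)$. By \eqref{eq:compare},
\[
 |w(z)-m(\bar x,6d(x))|\le CA(x)
\]
at all $0$-dimensional cells $z$ of $Q$. By Lemma~\ref{lem:cells}, $w$ is therefore $CA(x)/d(x)$-Lipschitz on this finite set.

Two points on the boundary of a cube of dimension $j\ge2$ can be joined, within that boundary, by a polygonal path whose length is comparable to their distance. Hence, by induction on $j$, we have $\Lip(w,\partial\sigma)\le CA(x)/d(x)$ for every $j$-dimensional cell $\sigma\subset Q$, with $C=C(n,\Gamma)$. When $\sigma$ is rescaled to unit size, this Lipschitz constant becomes at most $C'A(x)$, with $C'=C'(n,\Gamma)$. We choose $\gamma:=C'/\delta$. Since $\gamma A(x)\le1$, the extension property applies at each stage. We conclude that
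\begin{equation}\label{eq:cube}
 \Lip(w,Q)\le C\frac{A(x)}{d(x)},\qquad|w(x)-m(\bar x,6d(x))|\le CA(x)\qquad\text{for all }x\in Q\cap B .
\end{equation}

\step4{The gradient bound}
We discard the null set of points $x\in B$ at which $g(x)=+\infty$ or $u(x)$ is not the Lebesgue value of $u$. At the remaining points,
\begin{equation}\label{eq:telescope}
 |w(x)-m(\bar x,r)|\le Cr\,g(x)\qquad\text{if }r>0\text{ and }6d(x)\le r\le48 .
\end{equation}
Indeed, for $x\notin G$ we sum \eqref{eq:compare} over the radii $r,r/2,\dots$ down to $6d(x)$, and use \eqref{eq:a} and \eqref{eq:cube}. For $x\in G$ we sum over all radii $2^{-i}r$. Here $m(x,t)\to u(x)$ as $t\to0$, because $|u-m(x,t)|\le Ct\,g(x)$ on half of $D(x,t)$.

We claim that any two such points satisfy
\begin{equation}\label{eq:hajlasz}
 |w(x)-w(y)|\le C|x-y|\,(g(x)+g(y)).
\end{equation}
We may assume $x\ne y$ and $d(y)\le d(x)$. If $d(x)\le2|x-y|$, put $r:=12|x-y|\le24$. Then $6d(x)\le r$ and $B_r(\bar y)\subset B_{2r}(\bar x)$. We compare $w(x)$ with $m(\bar x,2r)$ and $w(y)$ with $m(\bar y,r)$ by \eqref{eq:telescope}, and these two values by \eqref{eq:compare} and \eqref{eq:a}. This gives \eqref{eq:hajlasz}.

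If $d(x)>2|x-y|$, every point $z$ of the segment $[x,y]$ lies in $B\setminus G$ and satisfies $|x-\bar z|\le2d(z)$. By \eqref{eq:cube} and \eqref{eq:a}, $w$ is $Cg(x)$-Lipschitz on each Whitney cube that meets the segment, and \eqref{eq:hajlasz} follows again.

As in \cite{Haj}, we let $y-x\to0$ in the difference quotients. Since $g\in L^1(B)$, \eqref{eq:hajlasz} yields $|\int w\,\partial_i\varphi|\le C\int g|\varphi|$ for all $\varphi\in C_c^\infty(B)$. Thus $w\in W^{1,1}(B,\NN)$ and \eqref{eq:pointwise} holds.
\end{proof}

\subsection{The constrained case}

We use the retraction of Hardt and Lin \cite[Lemma~6.1]{HL}, in the form given in \cite[Lemma~2.2]{BPVS}. Let $j\ge0$, assume that $\pi_i(\M)=0$ for $1\le i\le j$, and let $\mathcal Q\subset\R^k$ be a cube containing the closed $1$-neighbourhood of $Y$. (Note that $k\ge j+2$, since $\dim\M\ge j+1$.) Then there are a compact set $X$, disjoint from $\M$ and contained in finitely many planes of dimension $k-j-2$, and a locally Lipschitz retraction $P:\mathcal Q\setminus X\to\M$ with $|\nabla P|\le C/\dist(\cdot,X)$.

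Put $\delta_X:=\frac13\min\{1,\dist(X,\M)\}$ and $\chi(y):=\min\{1,\dist(y,\M)/\delta_X\}$. For $|a|<\delta_X$, let $P_a(y):=P(y-\chi(y)a)$. The argument of $P$ equals $y-a$ when $\dist(y,\M)\ge\delta_X$, and has distance at least $\delta_X$ from $X$ otherwise. So $P_a$ is a locally Lipschitz retraction of $Y\setminus(X+a)$ onto $\M$ and, uniformly in $a$,
\begin{equation}\label{eq:Pa}
 |\nabla P_a(y)|\le\frac C{\dist(y-a,X)},\qquad
 |P_a(y)-y|\le C_1\dist(y,\M)\ \text{ if }\dist(y,\M)\le\delta_X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For a general target, we apply Proposition~\ref{prop:whitney} with $\NN=\M$, together with Lemma~\ref{lem:ext} and \eqref{eq:maximal}. If \eqref{eq:T} holds and $p^+\ge n$, then $\delta=+\infty$ and so $\gamma=0$.

Suppose now that \eqref{eq:T} holds and $p^+<n$. The retraction is available with $j=\lfloor p^+\rfloor-1$, and $p^+<j+2$. Proposition~\ref{prop:whitney} with $\NN=Y$ gives balls with $\gamma=0$ and a map $v\in W^{1,p(\cdot)}(B,Y)$, equal to $u$ outside them, with $\norm{\nabla v}_{L^{p(\cdot)}}\le C\norm{\nabla u}_{L^{p(\cdot)}}$. Let $g_a:=|\nabla v|/\dist(v-a,X)$. For a.e.\ $a$ we have $v-a\notin X$ a.e. Moreover, $\dist(\cdot,X)^{-p^+}$ is locally integrable in $\R^k$. Hence, for every $\lambda>0$,
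\[
 \int_{\{|a|<\delta_X\}}\int_B(g_a/\lambda)^{p(x)}\,dx\,da\le C\int_B|\nabla v/\lambda|^{p(x)}\,dx .
\]
Taking $\lambda=\norm{\nabla v}_{L^{p(\cdot)}}$, we find $a$ such that $v-a\notin X$ a.e.\ and $\norm{g_a}_{L^{p(\cdot)}}\le C\norm{\nabla v}_{L^{p(\cdot)}}$. (If $\nabla v=0$, almost every $a$ will do.)

Set $w:=P_a\circ v$. This map takes values in $\M$ and equals $u$ wherever $v=u$. To see that it is Sobolev, multiply $P_a$ by $\theta(\dist(\cdot-a,X)/t)$, where $\theta$ is Lipschitz, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,+\infty)$. The products are Lipschitz on $Y$ and satisfy the first bound in \eqref{eq:Pa} uniformly in $t$. Their compositions with $v$ have gradients bounded by $Cg_a$ and converge boundedly a.e.\ to $w$ as $t\to0$. Thus $w\in W^{1,p(\cdot)}(B,\M)$ and $|\nabla w|\le Cg_a$.
\end{proof}

We now localise the approximation. The choice of the radius is in the spirit of \cite{CCS}.

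\begin{corollary}\label{cor:local}
There is $\eta_n>0$, depending only on $n$, with the following property. Assume $({\rm p}_1)$, $({\rm p}_2)$ and \eqref{eq:T} in $B_\rho$. Let $s\in(0,1)$, and let $u\in\SBV^{p(\cdot)}(B_\rho,\M)$ satisfy $\H^{n-1}(J_u)\le\eta_n((1-s)\rho)^{n-1}$. Then there is $w\in\SBV^{p(\cdot)}(B_\rho,\M)\cap W^{1,p(\cdot)}(B_{s\rho},\M)$ satisfying \eqref{eq:linear} and $\H^{n-1}(J_w)\le\H^{n-1}(J_u)$. It equals $u$ a.e.\ outside a family of balls contained in $B_{(1+s)\rho/2}$, which overlap at most $\xi_n$ times and satisfy \eqref{eq:radii} with $\gamma=0$. If $n=2$, one can also have $\H^1(J_w\setminus J_u)=0$.
\end{corollary}

\begin{proof}
Put $\ell:=(1-s)\rho/4$, $t_i:=s\rho+2^{-i}\ell$ and $m_i:=\H^{n-1}(J_u\cap B_{t_i})$ for $i\ge0$. Let $w_i$ be given by Theorem~\ref{thm:approx} in $B_{t_i}$. If $\eta_n$ is small, the corresponding balls have radii less than $\ell$, so they lie in $B_{(1+s)\rho/2}$. By \eqref{eq:volume} and \eqref{eq:glue}, we can glue $w_i$ to $u$ along a sphere of radius $t\in(t_{i+1},t_i)$, creating a jump of measure at most $C(n)2^i\ell^{-1}m_i^{n/(n-1)}$. If this quantity is at most $m_{i+1}$ for some $i$, the glued map has the required properties.

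Otherwise, $y_i:=m_i/\ell^{n-1}$ satisfies $y_{i+1}\le C(n)2^iy_i^{n/(n-1)}$ for all $i$, and $y_0\le4^{n-1}\eta_n$. For small $\eta_n$ this forces $y_i\to0$ \cite[Lemma~7.1]{Giusti}. Then $\H^{n-1}(J_u\cap B_{s\rho})=0$ and we take $w=u$.

If $n=2$, the diameters of the balls associated with $w_0$ have sum less than $\ell$. We can therefore glue $w_0$ to $u$ along a circle of radius $t\in(s\rho,t_0)$ that misses all of them, creating no jump.
\end{proof}

\begin{remark}
The last assertion is false for $n\ge3$. Let $u$ take one constant value in a thin cylinder around a diameter of $B_\rho$ and another outside it. By \eqref{eq:linear}, $\nabla w=0$. If $\H^{n-1}(J_w\setminus J_u)=0$ and $w=u$ near $\partial B_\rho$, then $w=u$, which is not Sobolev in $B_{s\rho}$.
\end{remark}

\subsection{Topological obstructions}

Assume that $\pi_j(\M)\ne0$ for some $1\le j\le n-1$. Choose a smooth map $f:\S^j\to\M$ that is not null-homotopic. After composing it with a self-map of $\S^j$ of degree one, we may assume that it equals a constant $b$ outside the cap $\{\zeta_{j+1}<-1/\sqrt2\}$. For $x=(x',x'')\in\R^j\times\R^{n-j}$ and $0<\eps<1/4$, put
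\[
 \Theta(x):=(x',|x''|-1)\in\R^{j+1},\qquad
 u_\eps:=\begin{cases}f(\Theta/|\Theta|)&\text{where }|\Theta|>\eps,\\ b&\text{elsewhere.}\end{cases}
\]
The function $|\Theta|$ is the distance from $\{0\}\times\S^{n-j-1}$. We have $u_\eps=b$ outside $B_1$ and $|\nabla u_\eps|\le C/|\Theta|$. Consequently, for $q\ge j+1$,
\begin{equation}\label{eq:ueps}
 \H^{n-1}(J_{u_\eps})\le C\eps^j,\qquad\int_{\R^n}|\nabla u_\eps|^q\le C\eps^{j+1-q}\log(1/\eps).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $q\ge j+1$ and $w\in W^{1,q}(B_2,\M)$.
\begin{enumerate}[(i)]
\item For every $A>0$ there is $c>0$, independent of $w$ and $\eps$, such that $\eps<c$ and $|\{w\ne u_\eps\}|\le A\eps^j$ imply $\int_{B_2}|\nabla w|^q\ge c\,\eps^{j-q}$.
\item If $j=1$, then $\CC(\{w\ne u_\eps\})\ge c(n)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(\zeta,e)\mapsto(\zeta_1,\dots,\zeta_j,(1+\zeta_{j+1})e)$ is a bi-Lipschitz diffeomorphism from $\{\zeta\in\R^{j+1}:|\zeta|<1/2\}\times\S^{n-j-1}$ onto $\{|\Theta|<1/2\}\subset B_2$, and $\Theta=\zeta$ in these coordinates. For $(t,e)\in I:=(1/4,1/2)\times\S^{n-j-1}$, let $\Sigma_{t,e}$ be the $j$-sphere $\{|\zeta|=t\}\times\{e\}$. On it, $u_\eps$ is a rescaling of $f$.

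For a.e.\ $(t,e)$, the restriction of $w$ to $\Sigma_{t,e}$ is of class $W^{1,q}$, hence continuous, and it is the trace of an $\M$-valued $W^{1,q}$ map on the $(j+1)$-dimensional ball $\{|\zeta|<t\}$. Such a trace is null-homotopic, by the argument of \cite{SU}. Indeed, extend the map to $\{|\zeta|<2t\}$ so that it is constant along rays outside $\{|\zeta|<t\}$, and mollify. Since $q\ge j+1$, Poincar\'e's inequality shows that the mollified maps are uniformly close to $\M$. They converge uniformly on $\{|\zeta|=3t/2\}$, so composing with $\Pi$ gives a null-homotopy. As $f$ is not null-homotopic, it follows that
\begin{equation}\label{eq:far}
 \max_{\Sigma_{t,e}}|w-u_\eps|>\delta_0\qquad\text{for a.e.\ }(t,e)\in I .
\end{equation}

(i) For at least half of the pairs $(t,e)$, the set $\{w\ne u_\eps\}\cap\Sigma_{t,e}$ has $\H^j$-measure at most $CA\eps^j$. For small $\eps$, every point of such a sphere lies within distance $CA^{1/j}\eps$ of a zero of $w-u_\eps$. Morrey's inequality on the sphere and \eqref{eq:far} give
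\[
 \delta_0\le C(A^{1/j}\eps)^{1-j/q}\norm{\nabla(w-u_\eps)}_{L^q(\Sigma_{t,e})} .
\]
We raise this to the power $q$ and integrate over these pairs. Since $|\nabla u_\eps|\le C$ on the spheres, the claim follows for small $\eps$.

(ii) Let balls of radii $r_i$ cover almost all of $\{w\ne u_\eps\}$. The pair $(t,e)$ is a Lipschitz function of $x$, and $I$ has dimension $n-1$. So the circles $\Sigma_{t,e}$ that meet some ball correspond to a subset of $I$ of measure at most $C(n)\sum r_i^{n-1}$. On almost every other circle we would have $w=u_\eps$. By \eqref{eq:far}, this subset has full measure in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:approx} gives (i)$\Rightarrow$(ii) and the final assertion, and (ii)$\Rightarrow$(iii) is trivial. Suppose that (iii) holds and that $\pi_j(\M)\ne0$, where $1\le j\le n-1$ and $j+1\le q:=p^+$. All constants below are independent of $\eps$ and $R$.

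The continuous extension of $p$ attains the value $q$ at some $x_*\in\overline B$. For small $R$, choose $B_{2R}(x_R)\subset B$ with $|x_R-x_*|\le2R$, and put $p_R(y):=p(x_R+Ry)$ for $y\in B_2$. Then $0\le q-p_R\le\omega(4R)$. For a map $z$ on $B_2$, its rescaling $z^R(x):=z((x-x_R)/R)$, and $\lambda>0$, we have
\begin{equation}\label{eq:scale}
 \int_{B_{2R}(x_R)}\Big|\frac{\nabla z^R}{\lambda R^{n/q-1}}\Big|^{p(x)}dx=\int_{B_2}\Big|\frac{\nabla z}\lambda\Big|^{p_R(y)}R^{n(1-p_R(y)/q)}\,dy .
\end{equation}
By $({\rm p}_1)$, the weight on the right lies between a constant $c>0$ and $1$.

Fix $\eps$ and let $E:=\norm{\nabla u_\eps}_{L^q}>0$. We use \eqref{eq:scale} with $z=u_\eps$ and $\lambda=2E$. Since $\nabla u_\eps$ is bounded and $p_R\to q$ uniformly, we get $\norm{\nabla u_\eps^R}_{L^{p(\cdot)}(B)}\le2ER^{n/q-1}$ for small $R$. The jump set of $u^R_\eps$ has measure at most $CR^{n-1}\eps^j$, so (iii) applies for small $R$. Scaling the approximation back, and using \eqref{eq:scale} and \eqref{eq:volume}, we obtain Sobolev maps $w_R:B_2\to\M$ with
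\[
 \int_{B_2}|\nabla w_R/E|^{p_R(y)}\,dy\le C,\qquad|\{w_R\ne u_\eps\}|\le C\eps^j .
\]
Along a sequence $R\to0$, they converge to some $w:B_2\to\M$, a.e.\ and weakly in $W^{1,s}$ for every $1<s<q$. By \eqref{eq:young}, $\int|\nabla w/E|^s\le C$ uniformly in $s<q$, and therefore $\int|\nabla w|^q\le CE^q$. By Fatou's lemma, $|\{w\ne u_\eps\}|\le C\eps^j$. Now Lemma~\ref{lem:lower}(i) and \eqref{eq:ueps} give $c\,\eps^{j-q}\le C\eps^{j+1-q}\log(1/\eps)$, which is false for small $\eps$.
\end{proof}

\subsection{Simply connected targets}

\begin{lemma}\label{lem:sweep}
Let $n\ge3$ and $\pi_1(\M)=0$. There is $\delta_1\in(0,\delta_0/2)$ such that, for all $L,\eps>0$, there is $L'$ with the following property. For every $L$-Lipschitz map $g:\overline{B_1}\to Y$ there is an $L'$-Lipschitz map $f:\overline{B_1}\to\M$ with
\[
 \CC\big(\{\dist(g,\M)\le\delta_1,\ f\ne\Pi\circ g\}\big)\le\eps .
\]
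If $|g-b|\le\delta_1$ on $\partial B_1$ for some $b\in\M$, one can also have $f=\Pi\circ g$ on $\partial B_1$.
\end{lemma}

\begin{proof}
We use the retractions $P_a$ with $j=1$, and choose $\delta_1$ with $2\delta_1\le\delta_X$ and $(2C_1+3)\delta_1\le\delta_0$. Let $b$ be as in the last sentence of the statement if such a point exists, and arbitrary in $\M$ otherwise. Extend $g$ by $g(x):=b+(2-|x|)^+(g(x/|x|)-b)$ for $|x|>1$. These extensions are equi-Lipschitz and $Y$-valued. By the Arzel\`a--Ascoli theorem, finitely many of them form a $\delta_1$-net for the whole family in the uniform norm. Let $g_0$ be a member of the net.

The set $\overline{B_2}\times X$ lies in finitely many planes of dimension $n+k-3$, so it is $\H^{n+k-2}$-null. By Eilenberg's inequality \cite[2.10.25]{Fed}, almost every level set of the Lipschitz map $(x,y)\mapsto g_0(x)-y$ on it is $\H^{n-2}$-null. We can thus choose $|a|<\delta_X$ so that the compact set $S:=g_0^{-1}(X+a)\subset B_2$ satisfies $\H^{n-2}(S)=0$ and $0\notin S$.

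The radial projection $S'\subset\S^{n-1}$ of $S$ is also compact and $\H^{n-2}$-null. Cover it by finitely many open caps, of radii $r_i\le1$ and with union $V$. The cone $V^*:=\{tz:z\in V,\ 0\le t\le1\}$ satisfies $\CC(V^*)\le C\sum r_i^{n-2}$, and we choose the caps so that this is at most $\eps/2$. Let $\theta:\S^{n-1}\to[0,1]$ be Lipschitz, with $\theta=1$ on $S'$ and $\theta=0$ outside $V$. For $x\ne0$, put
\[
 \psi(x):=x+2\,\theta\Big(\frac x{|x|}\Big)\frac x{|x|},\qquad f_0:=P_a\circ g_0\circ\psi .
\]
The map $\psi$ preserves rays, and $|\psi|\ge2$ on every ray that meets $S$. So $\psi$ avoids $S$, and $f_0$ is locally Lipschitz in $\R^n\setminus\{0\}$. Since $f_0$ is constant outside $B_2$, it is null-homotopic on each sphere $\partial B_t$. We fix $t<1$ with $t^{n-1}\le\eps/2$ and redefine $f_0$ in $B_t$ so that it becomes a Lipschitz map into $\M$.

Given $g$, choose $g_0$ in the net with $|g-g_0|\le\delta_1$, and set $f:=\Pi(f_0+T_{\delta_0}(g-f_0))$. There are finitely many maps $f_0$, so $\Lip f$ is bounded in terms of $L$ and $\eps$. Moreover, $f=\Pi\circ g$ wherever $|g-f_0|\le\delta_0$. If $x\notin V^*\cup B_t$ and $\dist(g(x),\M)\le\delta_1$, then $\psi(x)=x$, and \eqref{eq:Pa} gives $|g(x)-f_0(x)|\le(2C_1+1)\delta_1\le\delta_0$. Finally, suppose that $|g-b|\le\delta_1$ on $\partial B_1$, and let $|x|=1$. Then $|\psi(x)|\ge1$, so $|g_0(\psi(x))-b|\le2\delta_1$ and $|g(x)-f_0(x)|\le(2C_1+3)\delta_1\le\delta_0$.
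\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By scaling, we may choose the ball $B$ freely.

\step1{Necessity}
Let $B=B_2$. If $p\ge2$ and $\pi_1(\M)\ne0$, then, for any $K$, the map $u_\eps$ has no $K$-approximation when $\eps$ is small, by \eqref{eq:ueps} and Lemma~\ref{lem:lower}(ii). This proves necessity in (i), and in (ii) for $p\ge n$.

Suppose that $j+1\le p<n$ and $\pi_j(\M)\ne0$. Define $R$ by $R^{n-p}=\eps^{p-j-1}/\log(1/\eps)$, so that $R\to0$ as $\eps\to0$. By \eqref{eq:ueps}, the gradients of the maps $u_\eps(\cdot/R)$ are bounded in $L^p$. By \eqref{eq:volume} and Lemma~\ref{lem:lower}(i), their $K$-approximations satisfy
\[
 \int_B|\nabla w|^p\ge cR^{n-p}\eps^{j-p}=\frac c{\eps\log(1/\eps)}\to+\infty .
\]

\step2{Sufficiency in (i)}
In view of Theorem~\ref{thm:A}, it remains to consider, in both (i) and (ii), the case $n\ge3$ and $\pi_1(\M)=0$. Let $B=B_1$ and $H:=\H^{n-1}(J_u)$. We may assume $0<H<1$, since we can take $w=u$ if $H=0$ and $w$ constant if $H\ge1$. Let $v$ be given by Proposition~\ref{prop:whitney} with $\NN=Y$, and extend it to $B_2$ by $v(x):=v(x/|x|^2)$. Then
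\begin{equation}\label{eq:v}
 \norm{\nabla v}_{L^p(B_2)}\le C\norm{\nabla u}_{L^p(B_1)},\qquad|B_2\cap\{v\notin\M\}|\le CH^{n/(n-1)} .
\end{equation}
Let $E\ge1$ be an upper bound for $\norm{\nabla v}_{L^p(B_2)}$. We write $C_E$ for constants that may depend on $E$. Let $g:\overline{B_{3/2}}\to Y$ be the mollification of $v$ at scale $r:=\frac14(HE^{-p})^{1/(p-1)}$. It is $C/r$-Lipschitz. At a Lebesgue point $x\in B_1$, Poincar\'e's inequality gives
\[
 |v(x)-g(x)|\le C\sum_{i\ge0}2^{-i}r\Big(\fint_{B_{2^{-i}r}(x)}|\nabla v|^p\Big)^{1/p}.
\]
This is at most $\delta_1$ if $\int_{B_t(x)}|\nabla v|^p\le c\,r^{1-p}t^{n-1}$ for all $t\le r$, with $c$ small. Vitali's covering lemma, applied to the other points, yields
\[
 \CC(B_1\cap\{|v-g|>\delta_1\})\le Cr^{p-1}E^p\le CH .
\]
Lemma~\ref{lem:sweep} provides a Lipschitz map $f:B_1\to\M$ with
\begin{equation}\label{eq:f}
 \CC\big(B_1\cap\{\dist(g,\M)\le\delta_1,\ f\ne\Pi\circ g\}\big)\le H .
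\end{equation}
Set $w:=\Pi(f+T_{\delta_0}(v-f))$. Then $w\in W^{1,p}(B_1,\M)$ and $|\nabla w|\le C(|\nabla f|+|\nabla v|)$. Outside $\{v\ne u\}$ and the two exceptional sets above, we have $|v-f|\le2\delta_1$ and hence $w=u$. So $w$ is a $K$-approximation, with $K$ independent of $u$ and $E$.

\step3{Sufficiency in (ii)}
In Step~2, $\Lip f$ is bounded in terms of $E$ and a lower bound for $H$. We may therefore assume that $H$ is small in terms of $E$. If $p>n$, Morrey's inequality and \eqref{eq:v} give $\dist(v,\M)\le CEH^{(1-n/p)/(n-1)}\le\delta_0$, and we take $w=\Pi\circ v$.

Let $p=n$, so that $r^{n-1}=4^{1-n}E^{-n}H$. It suffices to find a Lipschitz map $f:B_1\to\M$ with \eqref{eq:f} and $\norm{\nabla f}_{L^n}\le C_E$. Let $Z:=B_{3/2}\cap\{\dist(g,\M)>\delta_1/2\}$. If $x\in Z$, Poincar\'e's inequality shows that either $\{v\notin\M\}$ fills half of $B_r(x)$, or $\int_{B_r(x)}|\nabla v|^n\ge c$. By \eqref{eq:v}, a maximal $2r$-separated subset $\{x_i\}$ of $Z$ has $N\le C_E$ elements. The balls $B_{2r}(x_i)$ cover $Z$.

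Let $m$ be a large integer depending on $E$, and start with $\varrho=2r$. As long as two of the balls $B_{2^m\varrho}(x_i)$ intersect, delete one of their centres and multiply $\varrho$ by $2^{m+2}$. After at most $N$ steps, the balls $B_{2^m\varrho}(x_i)$ are disjoint, the balls $B_\varrho(x_i)$ still cover $Z$, and $2^m\varrho\le C_Er$. For small $H$ we have $2^m\varrho\le1/4$. We keep only the indices for which $B_{2^m\varrho}(x_i)$ meets $B_1$; these balls lie in $B_{3/2}$. By Morrey's inequality on spheres,
\[
 \int_\varrho^{2^m\varrho}\Big(\osc_{\partial B_t(x_i)}g\Big)^n\frac{dt}t\le CE^n .
\]
If $m$ is large enough, the oscillation is at most $\delta_1/2$ for some $t_i\in(\varrho,2^m\varrho)$. The sphere $\partial B_{t_i}(x_i)$ misses $Z$, so on it $g$ stays within $\delta_1$ of a point of $\M$.

In each ball $B_{t_i}(x_i)$ we define $f$ by Lemma~\ref{lem:sweep}, after rescaling, with $L=Ct_i/r\le C_E$ and $\eps=H/(Nt_i^{n-1})\ge1/C_E$. In the rest of $B_1$ we put $f:=\Pi\circ g$. The definitions agree on the spheres, \eqref{eq:f} holds, and scale invariance gives $\int_{B_1}|\nabla f|^n\le CE^n+CN(L')^n\le C_E$.
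\end{proof}

\section{Regularity of local minimisers}\label{sec:reg}

In this section $\M$ is arbitrary and $p$ satisfies $({\rm p}_1')$, $({\rm p}_2)$. Constants may depend on $\M$, $F$ and $\kappa$. If $u$ is a quasi-minimiser, $B_r(x)\subset\Omega$ and $r\le1$, then
\begin{equation}\label{eq:upper}
 F(u,B_r(x))\le C_*r^{n-1}.
\end{equation}
To see this, replace $u$ by a constant in $B_{r'}(x)$ in \eqref{eq:quasi}, and let $r'\uparrow r$. The main step towards Theorem~\ref{thm:C} is the following decay estimate, in which $c_0$ is the constant in \eqref{eq:uhl}.

\begin{theorem}[Decay lemma]\label{thm:decay}
For every $\tau\in(0,1/2)$ there is $\eps=\eps(\tau)\in(0,1)$ with the following property. If $u$ is a quasi-minimiser, $B_r(x)\subset\Omega$, $r\le1$ and $\H^{n-1}(J_u\cap B_r(x))\le\eps r^{n-1}$, then
\[
 F(u,B_{\tau r}(x))\le\max\big\{2c_0\tau^nF(u,B_r(x)),\ \eps^{-1}r^n\big\}.
\]
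\end{theorem}

\begin{proof}
Suppose that the statement fails for a sequence $\eps_h\to0$, quasi-minimisers $u_h$ and balls $B_{r_h}(x_h)$. We pass to subsequences without relabelling.

\step1{Scaling}
For $y\in B_1$, put $U_h(y):=u_h(x_h+r_hy)$ and $p_h(y):=p(x_h+r_hy)$. Define
\[
 q_h:=p(x_h),\qquad e_h:=r_h^{1-n}F(u_h,B_{r_h}(x_h)),\qquad\lambda_h:=(e_h/r_h)^{1/q_h},\qquad t_h:=\lambda_hr_h .
\]
We have $r_h/\eps_h<e_h\le C_*$. Hence $r_h\to0$, $\lambda_h\to+\infty$, $\lambda_h\le C_*/r_h$, and
\begin{equation}\label{eq:th}
 t_h=e_h\lambda_h^{1-q_h}=o(e_h).
\end{equation}
We may assume that $p_h\to q\in[p^-,p^+]$ uniformly. By $({\rm p}_1')$, $a_h:=\lambda_h^{p_h-q_h}\to1$ uniformly. After changing variables and dividing by $e_hr_h^{n-1}$, the functional becomes
\[
 F_h(v,A):=\int_Aa_h\Big|\frac{\nabla v}{t_h}\Big|^{p_h}dy+\frac1{e_h}\int_{J_v\cap A}\phi(x_h+r_hy,v^+,v^-,\nu_v)\,d\H^{n-1}.
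\]
Thus $F_h(U_h,B_1)=1$ and $F_h(U_h,B_\tau)>2c_0\tau^n$. The error term in \eqref{eq:quasi} becomes $\kappa r_h/e_h\le\kappa\eps_h$.

\step2{Approximation and lower bound}
We have $\H^{n-1}(J_{U_h})\le\min\{\eps_h,\Lambda e_h\}$ and $\int_{B_1}|\nabla U_h|\le Ct_h$. The sum of these two quantities tends to zero and is at most $Ce_h$. Theorem~\ref{thm:approx} applies to the exponents $p_h$ with uniform constants. Together with \eqref{eq:volume}, it gives $w_h\in W^{1,p_h(\cdot)}(B_1,\M)$ with
\begin{equation}\label{eq:wh}
 |\{w_h\ne U_h\}|=o(e_h),\qquad\int_{B_1}|\nabla w_h/t_h|^{p_h}\le C .
\end{equation}
Let $b_h\in\M$ be a point nearest to $\avg{w_h}_{B_1}$, and put $z_h:=(w_h-b_h)/t_h$. By Poincar\'e's inequality, $z_h$ is bounded in $L^1$. Hence $z_h$ converges to some $z$, weakly in $W^{1,s}(B_1,\R^k)$ for every $1<s<q$ and, by Rellich's theorem, strongly in $L^{\tilde q}$ for some $\tilde q>q$. We may also assume that the measures $|\nabla z_h|^{p_h}dy$ converge weakly$^*$ to a finite measure $\nu$.

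On $\{w_h=U_h\}$ we have $\nabla z_h=\nabla U_h/t_h$ a.e., and $\chi_{\{w_h=U_h\}}\nabla z_h\rightharpoonup\nabla z$ in $L^s$. By \eqref{eq:young}, $\int_{B_\varrho}|\nabla z|^s\le\liminf_hF_h(U_h,B_\varrho)+(q-s)|B_1|$. Letting $s\uparrow q$, we obtain
\begin{equation}\label{eq:lsc}
 \int_{B_\varrho}|\nabla z|^q\le\liminf_{h\to\infty}F_h(U_h,B_\varrho)\le1\qquad\text{for }0<\varrho\le1 .
\end{equation}

\step3{Upper bound}
Let $\varrho<1$ satisfy $\nu(\partial B_\varrho)=0$, and let $v\in W^{1,q}(B_1,\R^k)$ be equal to $z$ outside $B_\varrho$. We claim that
\begin{equation}\label{eq:usc}
 \limsup_{h\to\infty}F_h(U_h,B_\varrho)\le\int_{B_\varrho}|\nabla v|^q .
\end{equation}
Fix $\delta\in(0,\delta_0)$, $\ell>0$ with $\varrho+2\ell<1$, and $\tilde v\in C^\infty(\overline{B_1},\R^k)$. Let $\zeta\in C_c^\infty(B_{\varrho+\ell},[0,1])$ satisfy $\zeta=1$ in $B_\varrho$ and $|\nabla\zeta|\le2/\ell$. For large $h$ we have $t_h|\tilde v|\le\delta$, and we can define
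\[
 V_h:=\Pi\Big(b_h+t_h\big[\zeta\tilde v+(1-\zeta)T_{\delta/t_h}(z_h)\big]\Big)\in W^{1,p_h(\cdot)}(B_1,\M).
\]
Outside $B_{\varrho+\ell}$, the maps $V_h$ and $U_h$ differ only on $\{w_h\ne U_h\}\cup\{|z_h|>\delta/t_h\}$. By \eqref{eq:wh} and \eqref{eq:th}, this set has measure at most $o(e_h)+Ct_h/\delta=o(e_h)$. By \eqref{eq:glue}, we can glue $V_h$ to $U_h$ along a sphere with radius in $(\varrho+\ell,\varrho+2\ell)$, creating a jump of measure $o(e_h)$. Quasi-minimality then gives
\[
 F_h(U_h,B_\varrho)\le\int_{B_{\varrho+2\ell}}a_h|\nabla V_h/t_h|^{p_h}+o(1).
\]
By \eqref{eq:Pi}, $|\nabla V_h|/t_h\le(1+C\delta)|\nabla\tilde v|$ in $B_\varrho$. In $A_\ell:=B_{\varrho+2\ell}\setminus B_\varrho$ we use $|\tilde v-T_{\delta/t_h}(z_h)|\le|\tilde v-z_h|$ to get
\[
 |\nabla V_h|/t_h\le C\big(|\nabla\tilde v|+|\nabla z_h|+|\tilde v-z_h|/\ell\big).
\]
Therefore
\[
 \limsup_{h\to\infty}F_h(U_h,B_\varrho)\le(1+C\delta)^q\int_{B_\varrho}|\nabla\tilde v|^q+C\int_{A_\ell}\Big(|\nabla\tilde v|^q+\frac{|\tilde v-z|^q}{\ell^q}\Big)+C\nu(\overline{A_\ell}).
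\]
We let $\tilde v\to v$ in $W^{1,q}$, recalling that $v=z$ in $A_\ell$. Then we let $\ell\to0$ and $\delta\to0$. This proves \eqref{eq:usc}.

\step4{Conclusion}
All but countably many radii are admissible in Step~3. By \eqref{eq:lsc} and \eqref{eq:usc}, $z$ is a local minimiser of the $q$-energy among $\R^k$-valued maps. We take $v=z$ in \eqref{eq:usc} and let $\varrho\downarrow\tau$. With \eqref{eq:uhl} and \eqref{eq:lsc}, this gives
\[
 2c_0\tau^n\le\limsup_{h\to\infty}F_h(U_h,B_\tau)\le\int_{B_\tau}|\nabla z|^q\le c_0\tau^n,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:morrey}
For every $\vartheta\in(0,1)$ there are $\theta,r_0,C>0$ with the following property. If $u$ is a quasi-minimiser, $B_r(x)\subset\Omega$, $r\le r_0$ and $\H^{n-1}(J_u\cap B_r(x))\le\theta r^{n-1}$, then
\[
 F(u,B_\varrho(x))\le Cr^{\vartheta-1}\varrho^{n-\vartheta}\qquad\text{for all }\varrho\le r .
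\]
\end{corollary}

\begin{proof}
Choose $\tau<1/2$ with $2c_0\tau^\vartheta\le1$, and put $\eps:=\eps(\tau)$ and $\eps':=\eps/\Lambda$. Choose $\tau_1<1/2$ with $2c_0C_*\tau_1\le\eps'$, and put $\theta:=\eps(\tau_1)$ and $r_0:=\min\{\theta\eps'\tau_1^{n-1},\eps\eps'\tau^n\}$. With $R:=\tau_1r$, we claim that
\[
 F(u,B_{\tau^iR}(x))\le\eps'\tau^{i(n-\vartheta)}R^{n-1}\qquad\text{for all }i\ge0 .
\]
For $i=0$ this follows from \eqref{eq:upper} and Theorem~\ref{thm:decay} with $\tau_1$. If it holds for $i$, then $\H^{n-1}(J_u\cap B_{\tau^iR}(x))\le\eps(\tau^iR)^{n-1}$. Theorem~\ref{thm:decay} with $\tau$ then gives it for $i+1$, because $R/\eps\le\eps'\tau^n$. The intermediate radii follow by monotonicity and \eqref{eq:upper}.
\end{proof}

In the last part of the next proof we freeze the exponent, following \cite{CM,AM}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first treat the jump set and then the gradient.

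\step1{Density bounds and H\"older continuity}
Fix $\vartheta\in(0,1)$, and let $\theta$, $r_0$ be as in Corollary~\ref{cor:morrey}. Suppose that $B_r(x)\subset\Omega$, $r\le r_0$ and $\H^{n-1}(J_u\cap B_r(x))\le2^{1-n}\theta r^{n-1}$. The corollary applies to $B_{r/2}(y)$ for every $y\in B_{r/2}(x)$, so that
\begin{equation}\label{eq:morrey}
 F(u,B_\varrho(y))\le C(r)\varrho^{n-\vartheta}\qquad\text{for }\varrho\le r/2 .
\end{equation}
Since $u$ is bounded, $|Du|(B_\varrho(y))$ satisfies the same bound. By Poincar\'e's inequality in $\mathrm{BV}$ and Campanato's criterion, $u$ is of class $C^{0,1-\vartheta}$ near $x$. In particular, $x\notin\overline{J_u}$.

Taking $\vartheta=1/2$, we obtain the lower bound in \eqref{eq:ahlfors}. The upper bound follows from \eqref{eq:upper}. As $\H^{n-1}(J_u)<+\infty$, the set $J_u$ has $(n-1)$-dimensional density zero at $\H^{n-1}$-a.e.\ point outside it \cite[Section~2.9]{AFP}. Hence $\H^{n-1}(\Omega\cap\overline{J_u}\setminus J_u)=0$. At a point of $\Omega\setminus\overline{J_u}$ the argument applies with every $\vartheta$, which proves the H\"older continuity.

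\step2{Removing the constraint}
Now let $u$ be a local minimiser and $p\in C^{0,\alpha}$. We may assume $\alpha\le1/2$. With $\beta_1$ as in \eqref{eq:uhl}, set
\[
 \sigma:=\frac\alpha{8np^+},\qquad\vartheta:=\frac{\sigma\beta_1}4\le\frac\alpha8 .
\]
We work in a small ball $B^*\Subset\Omega\setminus\overline{J_u}$, in which $u\in C^{0,1/2}\cap W^{1,p(\cdot)}$ and \eqref{eq:morrey} holds. Constants may now depend on $u$ and $B^*$. Let $B_{2r}\subset B^*$ be any ball of small radius, and let $b$ be the value of $u$ at its centre. Then $|u-b|\le\delta:=Cr^{1/2}\le\delta_0$ in $B_r$. If $v\in W^{1,p(\cdot)}(B_r,\R^k)$ has the same trace as $u$, so does the $\M$-valued map $\Pi(b+T_\delta(v-b))$. By minimality and \eqref{eq:Pi},
\begin{equation}\label{eq:almost}
 \int_{B_r}|\nabla u|^{p(x)}\le(1+Cr^{1/2})\int_{B_r}|\nabla v|^{p(x)} .
\end{equation}

\step3{Higher integrability}
Let $r/2\le s<t\le r$. We use \eqref{eq:almost} in $B_t$ with $v=u-\zeta(u-\avg u_{B_r})$, where $\zeta$ is a cut-off function between $B_s$ and $B_t$. This gives
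\[
 \int_{B_s}|\nabla u|^{p(x)}\le C\int_{B_t\setminus B_s}|\nabla u|^{p(x)}+C\Big(\frac r{t-s}\Big)^{p^+}\int_{B_r}\Big|\frac{u-\avg u_{B_r}}r\Big|^{p(x)} .
\]
Hole filling and \cite[Lemma~6.1]{Giusti} remove the first term on the right. Let $q_-:=\inf_{B_r}p$ and $s_0:=\min\{p^-,1+1/n\}$. Since $u$ is bounded and $r^{-\omega(2r)}\le C$, the Sobolev--Poincar\'e inequality with exponents $q_-$ and $q_-/s_0$ yields
\[
 \fint_{B_{r/2}}|\nabla u|^{p(x)}\le C+C\fint_{B_r}\Big|\frac{u-\avg u_{B_r}}r\Big|^{q_-}\le C+C\Big(\fint_{B_r}|\nabla u|^{p(x)/s_0}\Big)^{s_0}.
\]
By Gehring's lemma \cite[Chapter~6]{Giusti} and \eqref{eq:morrey}, there is $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:gehring}
 \fint_{B_r}|\nabla u|^{(1+\gamma)p(x)}\le C\Big(1+\fint_{B_{2r}}|\nabla u|^{p(x)}\Big)^{1+\gamma}\le Cr^{-2\vartheta}.
\end{equation}

\step4{Freezing the exponent}
Let $q:=\sup_{B_r}p$. In $B_r$ we have $q-p\le Cr^\alpha$ and, for small $r$, $q\le(1+\gamma/2)p$. Hence $t^q\le t^{p(x)}+Cr^\alpha t^{(1+\gamma)p(x)}$ for all $t\ge0$. Let $z$ minimise the $q$-energy in $u+W^{1,q}_0(B_r,\R^k)$. Then $\fint_{B_r}|\nabla z|^q\le\fint_{B_r}|\nabla u|^q\le Cr^{-2\vartheta}$. By \eqref{eq:gehring}, \eqref{eq:almost} and \eqref{eq:young},
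\[
 \fint_{B_r}|\nabla u|^q\le\fint_{B_r}|\nabla u|^{p(x)}+Cr^{\alpha-2\vartheta}\le\fint_{B_r}|\nabla z|^q+Cr^{\alpha-2\vartheta}.
\]
The Euler--Lagrange equation for $z$ and the uniform convexity of $|\cdot|^q$ now give
\[
 \fint_{B_r}(|\nabla u|+|\nabla z|)^{q-2}|\nabla u-\nabla z|^2\le Cr^{\alpha-2\vartheta}.
\]
If $q\ge2$, it follows that $\fint_{B_r}|\nabla u-\nabla z|\le Cr^{(\alpha-2\vartheta)/q}$. If $q<2$, the Cauchy--Schwarz inequality gives the bound $Cr^{\alpha/2-2\vartheta}$. Both are at most $Cr^{\alpha/(4p^+)}=Cr^{2n\sigma}$. For $\varrho:=r^{1+\sigma}$, we deduce from \eqref{eq:uhl} that
\[
 \fint_{B_\varrho}\big|\nabla u-\avg{\nabla u}_{B_\varrho}\big|\le Cr^{-n\sigma}r^{2n\sigma}+Cr^{\sigma\beta_1-2\vartheta}\le C\varrho^{\beta_0},\qquad\beta_0:=\frac{\sigma\beta_1}{2(1+\sigma)} .
\]
By Campanato's criterion, $\nabla u\in C^{0,\beta_0}_{\rm loc}(B^*)$.
\end{proof}

\appendix

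\section{Lipschitz extensions and Whitney cells}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
By Kirszbraun's theorem, an $L$-Lipschitz map $f:\partial[0,1]^j\to\R^k$ has an $L$-Lipschitz extension to $[0,1]^j$. If $f$ takes values in $Y$, we compose this extension with the projection onto $Y$. If $f$ takes values in $\M$ and $L\le\delta_0/\sqrt n$, we compose it with $\Pi$.

Assume now that $\pi_j(\M)=0$ for $1\le j\le n-1$. We first show that for every $L$ there is $L'$ such that each $L$-Lipschitz map $f:\partial[0,1]^j\to\M$, $j\le n$, has an $L'$-Lipschitz extension into $\M$. These maps have a finite $\delta_0$-net $\{f_i\}$ in the uniform norm. Each $f_i$ is null-homotopic, so it has a continuous extension and hence, by smoothing, a Lipschitz extension $\tilde f_i$ into $\M$. If $|f-f_i|\le\delta_0$ and $h$ is a Kirszbraun extension of $f-f_i$, then $\Pi(\tilde f_i+T_{\delta_0}(h))$ is the required extension of $f$.

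To obtain a linear bound, let $L>\delta_0/\sqrt n$ and $N:=\lceil L\rceil\le CL$. After a dilation, $f$ is $1$-Lipschitz on $\partial[0,N]^j$. We send the interior lattice points to a fixed point of $\M$. Then we fill in the remaining faces of the unit grid, in order of increasing dimension, using the previous paragraph. The result is $C(n,\M)$-Lipschitz. Scaling back, we get a $CL$-Lipschitz extension.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
For each dyadic length $\ell$, the relatively open faces of all dimensions of the grid of mesh $\ell$ form a partition of $\R^n$, and finer grids give finer partitions. For $x\notin G$, let $\ell(x)$ be the smallest side of a Whitney cube containing $x$. Let $\sigma(x)$ be the open face of mesh $\ell(x)$ that contains $x$. Every Whitney cube containing $x$ contains $\overline{\sigma(x)}$, so $\ell(y)\le\ell(x)$ for $y\in\overline{\sigma(x)}$.

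Suppose that $\ell(y)<\ell(x)$ for some $y\in\sigma(x)$. A Whitney cube $Q'\ni y$ of side $\ell(y)$ lies in a closed dyadic cube $Q^*$ of side $\ell(x)$, and $Q^*\supset\sigma(x)$. By local finiteness, $x$ belongs to a Whitney cube $Q$ whose interior meets that of $Q^*$. The cube $Q$ cannot contain $Q^*$, since it would then strictly contain $Q'$. So $Q$ is smaller than $Q^*$, contradicting the definition of $\ell(x)$.

Thus $\ell$ is constant on $\sigma(x)$, and the sets $\sigma(x)$ form a partition of $\R^n\setminus G$. If $y$ lies in the relative boundary of $\sigma(x)$, then so does $\sigma(y)$, because $\ell(y)\le\ell(x)$. Finally, on a Whitney cube of side $\ell_0$ the function $\ell$ takes only the values $\ell_0$, $\ell_0/2$, $\ell_0/4$. The remaining assertions follow.
\end{proof}

\end{document}
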